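\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amssymb,amsmath,stmaryrd,mathpartir}

\newcommand{\lang}{\ensuremath{\mathbf{F}^{\mu,\oplus}}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\nat}{\kw{nat}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unit}{\langle\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\match}[1]{\kw{match}(#1,x_1.e_1,x_2.e_2)}
\newcommand{\unpack}[1]{\kw{unpack}\ #1\ \kw{as}\ x\ \kw{in}\ e_1}
\newcommand{\ifone}[1]{\kw{if}_1\ #1\ \kw{then}\ e_1\ \kw{else}\ e_2}
\newcommand{\basic}[1]{\overset{#1}{\longmapsto}}
\newcommand{\step}[1]{\overset{#1}{\leadsto}}
\newcommand{\PR}{\mathfrak{P}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\Stk}{\mathbf{Stk}}
\newcommand{\VRel}{\mathbf{VRel}}
\newcommand{\Red}{\mathbf{Red}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\TT}{{\top\!\top}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
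\newcommand{\lelog}{\lesssim^{\mathit{log}}}
\newcommand{\leciu}{\lesssim^{\mathit{CIU}}}
\newcommand{\lectx}{\lesssim^{\mathit{ctx}}}
\renewcommand{\phi}{\varphi}

\begin{document}
\pagestyle{plain}
\title{A Short Proof of the CIU Theorem for Step-Indexed Probabilistic
  Logical Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Showing that a logical relation captures contextual approximation exactly
tends to require a long chain of auxiliary results. Bizjak and Birkedal
proved such a theorem for a probabilistic language with impredicative
polymorphism and recursive types: their step-indexed logical relation, CIU
approximation and contextual approximation coincide. We give a short,
self-contained proof, for the same language and the same relation, with all
cases included. Three rules for the biorthogonal lifting give compatibility.
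The comparison of the relations then rests on one lemma, which says that
every adequate compatible relation is contained in CIU approximation. No
separate theory of contextual approximation is needed, not even a prior proof
that it exists.
\end{abstract}

\section{Introduction}

Contextual approximation is the natural way to compare probabilistic
higher-order programs, but it is hard to establish from its definition. A CIU
theorem~\cite{MT} helps by reducing it to tests of closed instances in
evaluation contexts. A logical relation helps further by supplying reasoning
principles, such as parametricity, that follow the structure of types.

Several operational techniques are available for probabilistic languages.
Johann, Simpson and Voigtl\"ander~\cite{JSV} built logical relations for
polymorphism with algebraic effects, and Dal Lago, Sangiorgi and
Alberti~\cite{DSA} studied CIU approximation in an untyped calculus using
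Howe's method. Bizjak and Birkedal~\cite{BB} combined
step-indexing~\cite{AM,Ahmed} with biorthogonality~\cite{Pitts10} for the
language $\lang$, which has both polymorphism and recursive types. Their main
theorem states that the logical, CIU and contextual approximation relations
coincide. Related results were later obtained for continuous
distributions~\cite{WCGC} and for countable nondeterminism~\cite{AB}.

The proof in~\cite{BB} has three layers. Termination probabilities are
analysed by several lemmas and a Scott induction. Compatibility is derived
from a context extension lemma for each kind of evaluation frame; there are
seventeen kinds, of which five are treated explicitly. Finally the relations
are compared using a lemma on transitive closures and two results taken from
Pitts~\cite{Pitts05}: a largest adequate precongruence exists, and it is
contained in CIU approximation. The proofs of Pitts~\cite{Pitts10} and Wand
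et al.~\cite{WCGC}, both for untyped languages, get transitivity of the
logical relation from CIU approximation instead. They pass from the logical
relation to CIU approximation through a fundamental property for evaluation
contexts, and from contextual to CIU approximation through a substitution
lemma for contextual approximation.

In this paper we prove the theorem of~\cite{BB} without these auxiliary
results. In Section~\ref{sec:obs} we write both observations as sums over
terminating runs, which makes the required properties immediate, and we
derive three rules for the biorthogonal lifting. In Section~\ref{sec:rel}
these rules give compatibility, by one argument for constructors and one for
destructors. We then show that \emph{every} adequate compatible relation is
contained in CIU approximation. Since this lemma does not assume
transitivity, it applies to the logical relation itself as well as to an
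arbitrary adequate precongruence. It thereby replaces the transitive closure,
the existence theorem, the fundamental property for evaluation contexts and
the substitution lemma for contextual approximation. We assume only
elementary facts about the syntax.

The ingredients have precedents, and our contribution is the way they are
assembled. The logical relation is that of~\cite{BB}, whose appendix also
uses sums over paths, for output distributions. Return, bind and reduction
rules are familiar from non-probabilistic languages~\cite{DAB,TKDB}. The
description of contextual approximation by adequacy and compatibility follows
Lassen~\cite{Lassen}. Closing a term by abstraction and application is the
usual route from program contexts to CIU tests, and the cycle of inclusions
of Dreyer, Ahmed and Birkedal~\cite{DAB}, for a deterministic language with
contextual approximation defined by program contexts, is the closest in shape
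to ours. What we have not seen in earlier proofs is this closing argument
applied to the logical relation before it is known to be transitive. Our
proof still makes one pass over the typing rules, since the theorem asserts,
among other things, that the logical relation is closed under them.

\section{The language $\lang$}

We recall the call-by-value language of~\cite{BB}, writing $\kw{in}_1$ and
$\kw{in}_2$ for the two injections. Terms carry no type annotations, and the
term formers are those of Fig.~\ref{fig:typing}. Numerals $\num n$ have
$n\geq1$. Types, values and evaluation contexts are
\begin{align*}
\tau,\sigma,\rho &::= \alpha \mid \one \mid \nat \mid \tau\times\sigma
  \mid \tau+\sigma \mid \tau\to\sigma \mid \forall\alpha.\tau
  \mid \exists\alpha.\tau \mid \mu\alpha.\tau\\
v,u &::= x \mid \unit \mid \num n \mid \pair vu \mid \kw{in}_i\,v
  \mid \kw{pack}\,v \mid \kw{fold}\,v \mid \lambda x.e \mid \Lambda.e\\
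E,F &::= {-} \mid \pair Ee \mid \pair vE \mid E\,e \mid v\,E \mid E[\,]
  \mid \mathit{op}\,E \mid \match E\\
  &\qquad \mid \unpack E \mid \ifone E
\end{align*}
where $\mathit{op}$ is one of $\kw{in}_i$, $\kw{pack}$, $\kw{fold}$,
$\kw{proj}_i$, $\kw{unfold}$, $\kw{P}$, $\kw{S}$, $\kw{rand}$.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule{x{:}\tau\in\Gamma}{x:\tau}\and
\inferrule{ }{\unit:\one}\and
\inferrule{ }{\num n:\nat}\and
\inferrule{e_1:\tau_1\\ e_2:\tau_2}{\pair{e_1}{e_2}:\tau_1\times\tau_2}\and
\inferrule{e:\tau_1\times\tau_2}{\kw{proj}_i\,e:\tau_i}\and
\inferrule{e:\tau_i}{\kw{in}_i\,e:\tau_1+\tau_2}\and
\inferrule{e:\tau_1+\tau_2\\ x_1{:}\tau_1\vdash e_1:\sigma\\
  x_2{:}\tau_2\vdash e_2:\sigma}{\match e:\sigma}\and
\inferrule{x{:}\tau\vdash e:\sigma}{\lambda x.e:\tau\to\sigma}\and
\inferrule{e_1:\tau\to\sigma\\ e_2:\tau}{e_1\,e_2:\sigma}\and
\inferrule{\alpha\vdash e:\tau}{\Lambda.e:\forall\alpha.\tau}\and
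\inferrule{e:\forall\alpha.\tau}{e[\,]:\tau[\rho/\alpha]}\and
\inferrule{e:\tau[\rho/\alpha]}{\kw{pack}\,e:\exists\alpha.\tau}\and
\inferrule{e:\exists\alpha.\tau\\ \alpha,x{:}\tau\vdash e_1:\sigma}
  {\unpack e:\sigma}\and
\inferrule{e:\tau[\mu\alpha.\tau/\alpha]}{\kw{fold}\,e:\mu\alpha.\tau}\and
\inferrule{e:\mu\alpha.\tau}{\kw{unfold}\,e:\tau[\mu\alpha.\tau/\alpha]}\and
\inferrule{e:\nat\\ e_1:\sigma\\ e_2:\sigma}{\ifone e:\sigma}\and
\inferrule{e:\nat\\ \mathit{op}\in\{\kw P,\kw S,\kw{rand}\}}
  {\mathit{op}\,e:\nat}
\end{mathpar}
\caption{Rules for $\Delta\mid\Gamma\vdash e:\tau$, showing only extensions of
the context. The type $\rho$, the types in $\Gamma$ and the type of each
conclusion are well formed in $\Delta$. In particular, a fresh $\alpha$ occurs
neither in $\Gamma$ nor in the result type of $\kw{unpack}$.}
\label{fig:typing}
\end{figure}

The basic reductions, whose left-hand sides we call \emph{redexes}, are the
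following. The weight is $1$ unless it is shown.
\begin{gather*}
\kw{proj}_i\pair{v_1}{v_2}\longmapsto v_i \qquad
\match{\kw{in}_i\,v}\longmapsto e_i[v/x_i]\\
(\lambda x.e)\,v\longmapsto e[v/x] \qquad
\unpack{(\kw{pack}\,v)}\longmapsto e_1[v/x]\\
(\Lambda.e)[\,]\longmapsto e \qquad
\kw{unfold}(\kw{fold}\,v)\longmapsto v \qquad
\kw{rand}\,\num n\basic{1/n}\num k\quad(1\leq k\leq n)\\
\kw P\,\num n\longmapsto\num{\max(n-1,1)} \qquad
\kw S\,\num n\longmapsto\num{n+1}\\
\ifone{\num 1}\longmapsto e_1 \qquad
\ifone{\num{n+1}}\longmapsto e_2
\end{gather*}
We put $E[e]\step{p}E[e']$ when $e\basic{p}e'$. A closed term has at most one
decomposition as $E[e]$ with $e$ a redex, and a value has none.

For a closed type $\tau$, let $\Val(\tau)$ be the set of closed values of type
$\tau$. We write $E:\tau\multimap\sigma$ if $E$ has type $\sigma$ in the empty
context when its hole is treated as a constant of type $\tau$. The set
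$\Stk(\tau)$ of $\tau$-accepting contexts consists of those $E$ with
$E:\tau\multimap\sigma$ for some $\sigma$.\footnote{This is the usual
definition by typing rules~\cite{Pitts05,BBS}. In~\cite{BB} it is phrased as
typeability of $E[e]$ for all closed $e:\tau$, which is the same condition once
the type annotations, omitted there for convenience, are restored. We have also
supplied the evident clauses for numerals, $\kw{fold}\,v$ and $\one$ that the
figures of~\cite{BB} leave out.} Typing is preserved by substitution of types
and of values. This ensures that the terms and contexts related below have the
required types, and we do not mention it again.

\section{Observations and biorthogonal lifting}
\label{sec:obs}

A \emph{path} $\pi$ is a finite sequence of reductions. Its \emph{weight}
$\mathfrak W(\pi)$ is the product of their weights, and $\ell(\pi)$ is its last
term. Its \emph{cost} is the number of its reductions that contract an
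$\kw{unfold}$ or $\kw{rand}$ redex. A \emph{run} of a closed term $e$ is a
path, possibly empty, from $e$ to a value. Let $\Red(e)$ be the set of paths
from $e$ of cost $1$ whose last reduction has cost $1$.

The two observations of~\cite{BB} are defined using the following operators on
functions from closed terms to $[0,1]$:
\begin{align*}
\Phi(f)(e)&=\begin{cases}
  1&\text{if $e$ is a value,}\\
  \sum_{e\step{p}e'}p\,f(e')&\text{otherwise,}\end{cases}\\
\Psi(f)(e)&=\begin{cases}
  1&\text{if $e$ has a run of cost $0$,}\\
  \sum_{\pi\in\Red(e)}\mathfrak W(\pi)\,f(\ell(\pi))&\text{otherwise.}
  \end{cases}
\end{align*}
The \emph{termination probability} is $\PR(e)=\sup_m\Phi^m(0)(e)$, and the
\emph{stratified} termination probability is $\PR_k(e)=\Psi^k(0)(e)$.

\begin{lemma}\label{lem:runs}
$\PR(e)$ is the total weight of the runs of $e$, and $\PR_k(e)$ is the total
weight of those of cost less than $k$. Hence $\PR(e)=\sup_k\PR_k(e)$. Moreover,
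if $e$ is not a value and its reductions are $e\step{p_i}e_i$, each of cost
$c\in\{0,1\}$, then
\begin{equation}\label{eq:step}
\PR(e)=\sum_ip_i\,\PR(e_i),\qquad
\PR_k(e)=\sum_ip_i\,\PR_{k-c}(e_i)\quad(k\geq1).
\end{equation}
\end{lemma}
\begin{proof}
Splitting off the first reduction shows, by induction on $m$, that
$\Phi^m(0)(e)$ is the weight of the runs of length less than $m$. For $\PR_k$
we use induction on $k$, the case $k=0$ being trivial. A reduction of cost $0$
has weight $1$ and is the only reduction from its source. So a run of cost $0$,
if there is one, has weight $1$ and is the only run. Otherwise every run splits
uniquely into a path in $\Red(e)$ and a run whose cost is smaller by one. These
are the two cases of $\Psi$. The formula for the supremum holds because every
run has finite cost, and \eqref{eq:step} follows by splitting off the first
reduction. \qed
\end{proof}

For closed types $\tau,\tau'$, let $\VRel(\tau,\tau')$ be the set of decreasing
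sequences $r(0)\supseteq r(1)\supseteq\cdots$ of subsets of
$\Val(\tau)\times\Val(\tau')$. Such an $r$ is lifted first to
$\Stk(\tau)\times\Stk(\tau')$ and then to closed terms of types $\tau$ and
$\tau'$:
\begin{align*}
r^\top(n)&=\{(E,E')\mid\forall k\leq n\ \forall(v,v')\in r(k).\
  \PR_k(E[v])\leq\PR(E'[v'])\},\\
r^\TT(n)&=\{(e,e')\mid\forall k\leq n\ \forall(E,E')\in r^\top(k).\
  \PR_k(E[e])\leq\PR(E'[e'])\}.
\end{align*}
Both sequences are decreasing. Since $\PR_0=0$, the relation $r^\TT(0)$
contains all pairs of terms of the given types.

\begin{lemma}\label{lem:rules}
Let $r\in\VRel(\tau,\tau')$ and $s\in\VRel(\sigma,\sigma')$.
\begin{description}
\item[(Return)] $r(n)\subseteq r^\TT(n)$.
\item[(Bind)] Let $F:\tau\multimap\sigma$ and $F':\tau'\multimap\sigma'$
  satisfy $(F[v],F'[v'])\in s^\TT(j)$ for all $j\leq n$ and $(v,v')\in r(j)$.
  If $(e,e')\in r^\TT(n)$, then $(F[e],F'[e'])\in s^\TT(n)$.
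\item[(Step)] Let $e:\tau$ and $e':\tau'$ be closed redexes whose basic
  reductions can be listed as $e\basic{p_i}e_i$ and $e'\basic{p_i}e_i'$, with
  the same weights, and let those of $e$ have cost $c\leq n$. If
  $(e_i,e_i')\in r^\TT(n-c)$ for all $i$, then $(e,e')\in r^\TT(n)$.
\end{description}
\end{lemma}
\begin{proof}
For (Return), a pair in $r(n)$ lies in $r(k)$ for every $k\leq n$, so it passes
every test in $r^\top(k)$.

For (Bind), take $k\leq n$ and $(E,E')\in s^\top(k)$. For $j\leq k$ and
$(v,v')\in r(j)$, the hypothesis gives $\PR_j(E[F[v]])\leq\PR(E'[F'[v']])$.
Thus $(E\circ F,E'\circ F')\in r^\top(k)$, and therefore
$\PR_k(E[F[e]])\leq\PR(E'[F'[e']])$.

For (Step), take $1\leq k\leq n$ and
$(E,E')\in r^\top(k)\subseteq r^\top(k-c)$. By \eqref{eq:step},
\[
\PR_k(E[e])=\sum_ip_i\,\PR_{k-c}(E[e_i])
  \leq\sum_ip_i\,\PR(E'[e_i'])=\PR(E'[e']).
\]
The case $k=0$ is trivial. \qed
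\end{proof}

\section{Logical, CIU and contextual approximation}
\label{sec:rel}

A \emph{type-indexed relation} $\mathcal R$ is a set of judgements
$\Delta\mid\Gamma\vdash e\R e':\tau$ in which both terms have type $\tau$ in
$\Delta\mid\Gamma$.

\begin{definition}
The relation $\mathcal R$ is \emph{compatible} if it is closed under the binary
version of each rule of Fig.~\ref{fig:typing}: related premises give related
conclusions, with the same term former on both sides. It is a
\emph{precongruence} if it is also reflexive and transitive. It is
\emph{adequate} if $\varnothing\mid\varnothing\vdash e\R e':\tau$ implies
$\PR(e)\leq\PR(e')$.
\end{definition}

By induction on typing derivations, a compatible relation is reflexive.

\begin{definition}
\emph{Contextual approximation} $\lectx$ is the largest adequate precongruence.
\emph{CIU approximation} $\Delta\mid\Gamma\vdash e\leciu e':\tau$ holds between
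well-typed terms if
\[
\PR(E[e\gamma])\leq\PR(E[e'\gamma])
\]
for every assignment $\delta$ of closed types to $\Delta$, every substitution
$\gamma$ of closed values typed by $\Gamma\delta$, and every
$E\in\Stk(\tau\delta)$.
\end{definition}

The existence of $\lectx$ will be part of Theorem~\ref{thm:ciu}.

\subsubsection{Logical relation}

An \emph{environment} $\phi$ for $\Delta$ assigns to each $\alpha\in\Delta$ two
closed types $\phi_1(\alpha),\phi_2(\alpha)$ and a relation
$\phi_r(\alpha)\in\VRel(\phi_1(\alpha),\phi_2(\alpha))$. The extension
$\phi[\alpha\mapsto r]$ records $r$ together with its two types. The
interpretation $\den\tau_\phi\in\VRel(\tau\phi_1,\tau\phi_2)$ of~\cite{BB} is
given in Fig.~\ref{fig:rel}.

\begin{figure}[t]
\small
\begin{align*}
\den\alpha_\phi&=\phi_r(\alpha)\qquad
  \den\one_\phi(n)=\{(\unit,\unit)\}\qquad
  \den\nat_\phi(n)=\{(\num k,\num k)\mid k\geq1\}\\
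\den{\tau_1\times\tau_2}_\phi(n)&=\{(\pair{u_1}{u_2},\pair{u_1'}{u_2'})\mid
  (u_i,u_i')\in\den{\tau_i}_\phi(n)\text{ for }i=1,2\}\\
\den{\tau_1+\tau_2}_\phi(n)&=\{(\kw{in}_i\,u,\kw{in}_i\,u')\mid
  i\in\{1,2\},\ (u,u')\in\den{\tau_i}_\phi(n)\}\\
\den{\tau\to\sigma}_\phi(n)&=\{(\lambda x.e,\lambda x.e')\mid
  \forall j\leq n\ \forall(u,u')\in\den\tau_\phi(j).\\
  &\hspace{9em}((\lambda x.e)\,u,(\lambda x.e')\,u')\in\den\sigma_\phi^\TT(j)\}\\
\den{\forall\alpha.\tau}_\phi(n)&=\{(\Lambda.e,\Lambda.e')\mid
  \forall r.\ (e,e')\in\den\tau_{\phi[\alpha\mapsto r]}^\TT(n)\}\\
\den{\exists\alpha.\tau}_\phi(n)&=\{(\kw{pack}\,u,\kw{pack}\,u')\mid
  \exists r.\ (u,u')\in\den\tau_{\phi[\alpha\mapsto r]}(n)\}\\
\den{\mu\alpha.\tau}_\phi(0)&=
  \Val((\mu\alpha.\tau)\phi_1)\times\Val((\mu\alpha.\tau)\phi_2)\\
\den{\mu\alpha.\tau}_\phi(n+1)&=\{(\kw{fold}\,u,\kw{fold}\,u')\mid
  (u,u')\in\den\tau_{\phi[\alpha\mapsto\den{\mu\alpha.\tau}_\phi]}(n)\}
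\end{align*}
\caption{The value relations. Only closed values of the appropriate types are
considered, and $r$ ranges over $\VRel(\rho,\rho')$ for all closed
$\rho,\rho'$.}
\label{fig:rel}
\end{figure}

The definition is by induction on $\tau$, with the invariant that
$\den\tau_\phi$ is decreasing and that its levels up to $n$ depend on $\phi_r$
only up to level $n$. The clauses other than the one for $\mu$ visibly preserve
this invariant. For $\mu$, the right-hand sides define an operator on the
relation assigned to $\alpha$, which computes level $n+1$ from the levels up to
$n$. Each iteration of this operator fixes one more level, so it has a unique
fixed point, which inherits the invariant. Induction on $\tau$, using this
uniqueness at $\mu$, shows first that $\den\tau_\phi$ depends only on the
variables free in $\tau$, and then that
\begin{equation}\label{eq:subst}
\den{\tau[\rho/\alpha]}_\phi=\den\tau_{\phi[\alpha\mapsto\den\rho_\phi]}.
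\end{equation}

We write $(\gamma,\gamma')\in\den\Gamma_\phi(n)$ if
$(\gamma(x),\gamma'(x))\in\den\sigma_\phi(n)$ for each $x{:}\sigma$ in
$\Gamma$. \emph{Logical approximation}
$\Delta\mid\Gamma\vdash e\lelog e':\tau$ holds between well-typed terms if
\[
(e\gamma,e'\gamma')\in\den\tau_\phi^\TT(n)
\quad\text{for all $n$, all $\phi$ and all }
(\gamma,\gamma')\in\den\Gamma_\phi(n).
\]

\begin{proposition}[Fundamental property]\label{prop:fund}
The relation $\lelog$ is compatible and adequate.
\end{proposition}
\begin{proof}
Consider a compatibility rule whose premises hold for $\lelog$, with the
notation of Fig.~\ref{fig:typing}. Fix $n$, $\phi$ and
$(\gamma,\gamma')\in\den\Gamma_\phi(n)$. We apply $\gamma$ to the left-hand
terms and $\gamma'$ to the right-hand terms, which we mark with primes, and we
omit $\gamma$, $\gamma'$ and $\phi$ from the notation.

Call an immediate subterm \emph{strict} if an evaluation context can have its
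hole there. These are both subterms of a pair or application, no subterm of an
abstraction, and the first subterm of any other compound term. The premises
relate the strict subterms at level $n$. We apply (Bind) to each of them, from
left to right; for a pair, we use first $\pair{-}{e_2}$ and then
$\pair{v_1}{-}$. As all relations are decreasing, this leaves the following
task:
\begin{quote}
for each $m\leq n$, relate the two sides of the conclusion at level $m$ when
their strict subterms are replaced by \emph{values} related at level $m$.
\end{quote}
Level $0$ is trivial, so let $m\geq1$. The substitutions remain related at
every level $j\leq m$, even when $\phi$ is extended to a fresh type variable.
The non-strict premises can therefore be used at any such $j$, with any
relation for a bound type variable and any values related at $j$ for a bound
term variable.

\smallskip\noindent\emph{Variables and constructors.}
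Both sides are now values, and by (Return) it suffices to show that they lie in
the value relation at $m$. For a variable this is the assumption on
$(\gamma,\gamma')$. For $\unit$, numerals, pairs and injections it is the
clause in Fig.~\ref{fig:rel}. For $\kw{pack}$, take $r=\den\rho$ and use
\eqref{eq:subst}. For $\kw{fold}$, the arguments are related at $m$, hence at
$m-1$, and \eqref{eq:subst} gives the clause. For $\Lambda$, the clause is the
premise at $\phi[\alpha\mapsto r]$. For $\lambda$, take $j\leq m$ and
$(u,u')\in\den\tau(j)$. The premise gives
$(e[u/x],e'[u'/x])\in\den\sigma^\TT(j)$, and (Step) gives the same for
$((\lambda x.e)\,u,(\lambda x.e')\,u')$.

\smallskip\noindent\emph{Destructors.}
Application is the clause for functions with $j=m$. Every other destructor has
a single strict subterm, now occupied by related values $v,v'$. By the clause
for their type, these have the form shown in the second column below. Both
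sides are thus redexes, and their reductions have the same weights. By (Step)
it suffices to relate the reducts, at level $m-1$ for $\kw{unfold}$ and
$\kw{rand}$ and at level $m$ otherwise. The last column gives the reason.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\hline
rule & $v,\ v'$ & reducts & related by\\
\hline
$\kw{proj}_i$ & $\pair{u_1}{u_2},\ \pair{u_1'}{u_2'}$ & $u_i,\ u_i'$
  & (Return)\\
$\kw{match}$ & $\kw{in}_i\,u,\ \kw{in}_i\,u'$
  & $e_i[u/x_i],\ e_i'[u'/x_i]$ & premise for $e_i$\\
$\kw{unpack}$ & $\kw{pack}\,u,\ \kw{pack}\,u'$
  & $e_1[u/x],\ e_1'[u'/x]$ & premise at $\phi[\alpha\mapsto r]$\\
$[\,]$ & $\Lambda.b,\ \Lambda.b'$ & $b,\ b'$
  & clause with $r=\den\rho$, \eqref{eq:subst}\\
$\kw{unfold}$ & $\kw{fold}\,u,\ \kw{fold}\,u'$ & $u,\ u'$
  & \eqref{eq:subst}, (Return) at $m-1$\\
$\kw{if}_1$ & $\num k,\ \num k$ & $e_i,\ e_i'$ (same $i$)
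  & premise for $e_i$\\
$\kw P,\kw S,\kw{rand}$ & $\num k,\ \num k$ & equal numerals & (Return)\\
\hline
\end{tabular}
\end{center}
In the row for $\kw{unpack}$, $r$ is the witness provided by the clause for
$\exists\alpha.\tau$, and $\den\sigma_{\phi[\alpha\mapsto r]}=\den\sigma_\phi$
because $\alpha$ is not free in $\sigma$. This proves compatibility.

For adequacy, values terminate with probability $1$, so the pair of empty
contexts lies in $\den\tau^\top(n)$ for every $n$. Related closed terms
therefore satisfy $\PR_n(e)\leq\PR(e')$ for every $n$, and
Lemma~\ref{lem:runs} gives $\PR(e)\leq\PR(e')$. \qed
\end{proof}

The next lemma assumes neither transitivity nor closure under substitution. The
program itself carries out the substitution, after adequacy has been applied.

\begin{lemma}\label{lem:close}
Every adequate compatible relation $\mathcal R$ is contained in $\leciu$.
\end{lemma}
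\begin{proof}
Let $\Delta\mid\Gamma\vdash e\R e':\tau$, where $\Delta$ has $l$ variables and
$\Gamma$ has variables $x_1,\dots,x_m$. Take $\delta$, $\gamma$ and $E$ as in
the definition of $\leciu$. For $t\in\{e,e'\}$ put
\[
C[t]=E\bigl[(\underbrace{\Lambda.\cdots\Lambda.}_{l}\,
  \lambda x_1.\cdots\lambda x_m.\,t)\,
  \underbrace{[\,]\cdots[\,]}_{l}\ \gamma(x_1)\cdots\gamma(x_m)\bigr].
\]
This closed term is typed from $\Delta\mid\Gamma\vdash t:\tau$ by a sequence of
rules that does not depend on $t$, in which the type applications instantiate
$\Delta$ by $\delta$. Using compatibility at each of these rules, and
reflexivity for their other premises, we obtain $C[e]\R C[e']$ in the empty
context. Adequacy gives $\PR(C[e])\leq\PR(C[e'])$. Finally, $C[t]$ reduces to
$E[t\gamma]$ in $l+m$ deterministic steps, so $\PR(C[t])=\PR(E[t\gamma])$ by
\eqref{eq:step}. \qed
\end{proof}

\begin{theorem}[CIU theorem]\label{thm:ciu}
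The largest adequate precongruence $\lectx$ exists, and
${\lelog}={\leciu}={\lectx}$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:fund} and Lemma~\ref{lem:close} give
${\lelog}\subseteq{\leciu}$. Conversely, let
$\Delta\mid\Gamma\vdash e\leciu e':\tau$. Take $\phi$, $k\leq n$,
$(\gamma,\gamma')\in\den\Gamma_\phi(n)$ and
$(E,E')\in\den\tau_\phi^\top(k)$. Then
\[
\PR_k(E[e\gamma])\leq\PR(E'[e\gamma'])\leq\PR(E'[e'\gamma']).
\]
The first inequality holds because $\lelog$, being compatible, is reflexive.
The second is the CIU test given by $\phi_2$, $\gamma'$ and $E'$. Hence
${\lelog}={\leciu}$.

This relation is compatible and adequate by Proposition~\ref{prop:fund}, and it
is transitive because $\leciu$ is transitive by its definition. So it is an
adequate precongruence, and by Lemma~\ref{lem:close} it contains every other
one. \qed
\end{proof}

\section{Conclusion}

We have proved the CIU theorem of Bizjak and Birkedal for $\lang$ from a
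description of the observations by runs, three rules for the lifting, one pass
over the typing rules and one closing lemma. Within the compatibility proof,
the only calculation with probabilities is the one line that proves (Step). The
proof also shows that transitivity can be dropped from the definition of
contextual approximation, since $\lelog$ is the largest adequate compatible
relation. We have not treated the extension to references that is sketched
in~\cite{BB}.

\begin{thebibliography}{99}

\bibitem{AB} Aguirre, A., Birkedal, L.: Step-indexed logical relations for
countable nondeterminism and probabilistic choice. Proc. ACM Program. Lang.
7(POPL) (2023)

\bibitem{Ahmed} Ahmed, A.: Step-indexed syntactic logical relations for
recursive and quantified types. In: ESOP (2006)

\bibitem{AM} Appel, A.W., McAllester, D.: An indexed model of recursive types
for foundational proof-carrying code. ACM Trans. Program. Lang. Syst. 23(5)
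(2001)

\bibitem{BBS} Birkedal, L., Bizjak, A., Schwinghammer, J.: Step-indexed
relational reasoning for countable nondeterminism. Log. Methods Comput. Sci.
9(4:4) (2013)

\bibitem{BB} Bizjak, A., Birkedal, L.: Step-indexed logical relations for
probability. In: FoSSaCS (2015). Long version: arXiv:1501.02623

\bibitem{DSA} Dal Lago, U., Sangiorgi, D., Alberti, M.: On coinductive
equivalences for higher-order probabilistic functional programs. In: POPL
(2014). Long version: arXiv:1311.1722

\bibitem{DAB} Dreyer, D., Ahmed, A., Birkedal, L.: Logical step-indexed logical
relations. Log. Methods Comput. Sci. 7(2:16) (2011)

\bibitem{JSV} Johann, P., Simpson, A., Voigtl\"ander, J.: A generic operational
metatheory for algebraic effects. In: LICS (2010)

\bibitem{Lassen} Lassen, S.B.: Relational Reasoning about Functions and
Nondeterminism. Ph.D. thesis, University of Aarhus (1998)

\bibitem{MT} Mason, I.A., Talcott, C.L.: Equivalence in functional languages
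with effects. J. Funct. Program. 1(3) (1991)

\bibitem{Pitts05} Pitts, A.M.: Typed operational reasoning. In: Pierce, B.C.
(ed.) Advanced Topics in Types and Programming Languages, chap.~7. MIT Press
(2005)

\bibitem{Pitts10} Pitts, A.M.: Step-indexed biorthogonality: a tutorial
example. In: Modelling, Controlling and Reasoning About State. Dagstuhl Seminar
Proceedings 10351 (2010)

\bibitem{TKDB} Timany, A., Krebbers, R., Dreyer, D., Birkedal, L.: A logical
approach to type soundness. J. ACM 71(6) (2024)

\bibitem{WCGC} Wand, M., Culpepper, R., Giannakopoulos, T., Cobb, A.:
Contextual equivalence for a probabilistic language with continuous random
variables and recursion. Proc. ACM Program. Lang. 2(ICFP), Article 87 (2018).
Extended version: arXiv:1807.02809

\end{thebibliography}
\end{document}
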